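\documentclass{amsart}
\usepackage[top=1in, bottom=1in, left=1.375in, right=1.375in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}

\title[Infinite System of Hard Discs]{On the Infinite System of Hard Discs in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fritz and Dobrushin proved in 1977 that infinitely many particles in the plane evolve globally in time from every configuration of bounded energy density, for a class of pair potentials with at most a power singularity. Their theorem leaves out hard cores. We show that it is false for elastic hard discs. We construct arbitrarily dilute data with bounded velocities for which one disc escapes to infinity in finite time, through binary collisions only. For generic data with bounded velocities, there is no solution with at most linearly growing velocities on any time interval. In the opposite direction, we prove global well-posedness for potentials without a hard core under an Osgood condition, which allows singularities of exponential or iterated exponential type.
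\end{abstract}

\maketitle

\section{Introduction}

Lanford \cite{La68} initiated the study of Newton's equations
\begin{equation}\label{eq:newton}
\dot x_i = v_i, \qquad \dot v_i = -\sum_{j \neq i} U'(|x_i-x_j|)\,\frac{x_i-x_j}{|x_i-x_j|}
\end{equation}
for infinitely many particles in $\R^d$ at positive density. The total energy is infinite, so its conservation gives no control on a single particle. The basic question is whether an infinite amount of energy can be collected from far away in finite time.

The same question arises for hard spheres of unit diameter and equal mass. They move freely as long as $|x_i-x_j|>1$. When $n = x_j-x_i$ has length one, the normal components of the two velocities are exchanged:
\begin{equation}\label{eq:coll}
v_i^+ = v_i^- - \big( (v_i^- - v_j^-)\cdot n \big) n, \qquad
v_j^+ = v_j^- + \big( (v_i^- - v_j^-)\cdot n \big) n .
\end{equation}

In equilibrium, the invariance of a Gibbs measure provides the missing a priori estimate. The dynamics has been constructed for almost every configuration by Sinai \cite{Si74}, Marchioro, Pellegrinotti and Presutti \cite{MPP75} and Lanford \cite{La75}, and for hard spheres by Alexander \cite{Al76}. See also Siegmund-Schultze \cite{SS85} for translation invariant initial laws. These results do not tell whether a given configuration has an evolution. Non-equilibrium theory asks for a class of admissible data defined by explicit bounds on the density and the energy, and here the answer depends on the dimension.

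For $d=1$, Lanford \cite{La68} treated bounded forces of finite range, and Dobrushin and Fritz \cite{DF77} treated singular potentials, including potentials with a hard core. For hard rods, \eqref{eq:coll} only permutes the velocities, so bounded velocities stay bounded.

For $d=2$, Fritz and Dobrushin \cite{FD77} proved global existence for all data such that the energy and the number of particles in the ball $B(z,R)$ are $O(R^2)$ once $R$ exceeds a logarithmic function of $|z|$. This class is preserved by the flow. The potential has finite range, is repulsive at short distances, and satisfies a bound of the form
\begin{equation}\label{eq:FD}
r|U'(r)| \leq a + b\,U(r).
\end{equation}
Condition \eqref{eq:FD} allows power singularities and excludes a hard core. Interactions of infinite range were considered by Bahn, Park and Yoo \cite{BPY99}.

For $d=3$, Caglioti, Marchioro and Pulvirenti \cite{CMP00} obtained global existence for bounded nonnegative potentials of finite range; see also \cite{CMS05}. On the negative side, Fritz and Dobrushin described a three-dimensional system that conserves energy and collapses in finite time, but which is not Hamiltonian; see \cite{FD77} and the accounts in \cite{CMP00,BCM15}. Pathological motions of infinitely many elastic balls are also known if the velocities are unbounded \cite{La75}, or if the particles accumulate at a point \cite{PL96}.

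To our knowledge, it has remained open whether the two-dimensional theorem holds in the presence of a hard core, as it does for $d=1$. In this paper, we answer this question negatively for hard discs. We also show that a very steep repulsion does not by itself cause blowup.

\subsection{Main results}

We begin with the notion of solution.

\begin{definition}[Tempered solutions]\label{def:sol}
A \emph{configuration} is a finite or countable family $(x_i,v_i)\in \R^2\times\R^2$ with $|x_i-x_j|\geq 1$ for $i\neq j$. A \emph{solution} on an interval $J$ is a family of continuous paths $x_i:J\to\R^2$, each piecewise affine on compact subintervals, such that $|x_i-x_j|\geq 1$ for $i \neq j$ and the following holds at every interior time.

(i) A disc that touches no other disc keeps its velocity.

(ii) Two discs that touch each other and no third disc obey \eqref{eq:coll}.

If $J$ starts at $0$, the initial data are $(x_i(0),\dot x_i(0^+))$. The solution is \emph{tempered} if for each compact $J'\subset J$ there is $C$ with
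\begin{equation}\label{eq:temp}
|\dot x_i(t)|\leq C(1+|x_i(t)|) \quad \text{for all $i$ and almost all } t\in J'.
\end{equation}
A contact between two discs is a \emph{simple collision} if they touch no third disc and their incoming normal velocities are different.
\end{definition}

We impose no rule at multiple contacts, so our results hold for any convention about them. In the class of \cite{FD77} the speeds grow at most like a power of $\log|x_i|$, which is much more restrictive than \eqref{eq:temp}. Some growth condition is needed for uniqueness; see \cite{La75}.

The first theorem gives blowup from dilute data with bounded velocities.

\begin{thm}\label{thm:blowup}
For every $D>1$ there exist $L,T<\infty$ and a configuration with
\[
|v_i|\leq 1, \qquad |x_i-x_j|\geq D \quad (i\neq j),
\]
and with a center in every ball of radius $L$, such that the following statements hold.

(a) There is exactly one tempered solution on $[0,T)$ with these data. For each $T'<T$ it has finitely many contacts in $[0,T']$, and all of them are simple collisions.

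(b) One disc, with center $X(t)$, escapes to infinity. For some $\ell>0$,
\[
\lim_{t\to T}|X(t)|=\infty, \qquad \frac{\ell}{T-t}\leq |\dot X(t)|\leq \frac{2\ell}{T-t} \quad \text{for } T-\ell<t<T .
\]

(c) Every other disc collides at most twice, and is at rest from some time before $T$ on.

In particular, there is no tempered solution on $[0,T]$.
\end{thm}

Without a uniform gap between the discs, even local existence fails, and it does so for a large set of data. Let $\cX$ be the set of configurations with $|v_i|\leq 1$ for all $i$. We identify a configuration with its counting measure. With the vague topology, $\cX$ is a compact metrizable space.

\begin{thm}\label{thm:generic}
Let $\mathcal N\subset\cX$ be the set of data that admit no tempered solution on $[0,T]$ for any $T>0$.

(a) The set $\mathcal N$ contains a dense $G_\delta$ subset of $\cX$.

(b) There is a random configuration in $\cX$, whose discs are independent and have absolutely continuous laws, that belongs to $\mathcal N$ almost surely.
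\end{thm}

The last theorem concerns \eqref{eq:newton} in $\R^2$. We assume
\begin{equation}\label{eq:U}
U\in C^2(0,\infty), \quad U\geq 0, \quad U(r)=0 \text{ for } r\geq 1, \quad \lim_{r\to 0}U(r)=\infty,
\end{equation}
and we define the stiffness of $U$ up to energy $E$ by
\[
S(E)=1+\sup\Big\{ \frac{r|U'(r)|}{1+U(r)} \ : \ U(r)\leq E \Big\}.
\]

\begin{thm}\label{thm:global}
Suppose that $U$ satisfies \eqref{eq:U} and
\begin{equation}\label{eq:osgood}
\int_1^\infty \frac{dE}{E\,S(E)}=\infty .
\end{equation}
For all data with $\sup_i|v_i|<\infty$ and $\inf_{i\neq j}|x_i-x_j|>0$, equation \eqref{eq:newton} has a unique global solution that satisfies these two bounds uniformly on compact time intervals.

Condition \eqref{eq:osgood} holds whenever $-rU'(r)/(1+U(r))$ is positive and nonincreasing for small $r$.
\end{thm}

\begin{remark}
Condition \eqref{eq:FD} means that $S$ is bounded. Theorem \ref{thm:global} also covers potentials equal to $\exp(1/r)$ or $\exp(\exp(1/r))$ near the origin. Its class of data is smaller than that of \cite{FD77}, but it contains the data of Theorem \ref{thm:blowup}.
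\end{remark}

\begin{remark}
Placing the centers in a plane, we obtain statements (a)--(c) of Theorem \ref{thm:blowup} for hard spheres in $\R^d$ for every $d\geq 2$, since the proof of uniqueness does not depend on the dimension.
\end{remark}

\begin{remark}
Configurations without contacts form a dense $G_\delta$ subset of $\cX$, so Theorem \ref{thm:generic} is not a statement about ambiguous initial contacts. Theorems \ref{thm:blowup} and \ref{thm:generic} are consistent with \cite{Al76}, where the data are typical for a Gibbs measure.
\end{remark}

\subsection{The main ideas and the outline of the proofs}

\subsubsection{The speed of energy transport}
The estimate in \cite{FD77} rests on the following balance. A particle that has collected the energy of a ball of radius $R$ has speed $O(R)$. If energy travels no faster than the particles, then $\dot R\lesssim R$, and $R$ stays finite.

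It is well known that a row of almost touching discs, as in Newton's cradle, transmits momentum much faster than the discs move. A straight row at rest does not increase any speed. Our observation is that a slightly bent row can collect energy while it transmits it. Suppose that a disc with velocity $V$ hits a disc with velocity $w\perp V$, and that the line of centers is parallel to $V$. Then \eqref{eq:coll} gives
\begin{equation}\label{eq:merge}
(V,w)\longmapsto (0,\,V+w).
\end{equation}
This is the right angle rule of billiards, reversed in time. We let slow discs arrive from both sides, so that they form such a row just as the impulse passes. All their energy goes to the last disc, in a time that is arbitrarily short regardless of the length of the row. Since the discs arrive with different speeds, they can be far apart initially. We call this finite system an \emph{accelerator}.

\subsubsection{Outline of the proofs}
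The argument has four steps.

1. Construct an accelerator with any prescribed output speed, inside a half-strip whose width does not depend on that speed.

2. Place infinitely many accelerators along a zigzag path with a fixed step. At each corner the speed of a tagged disc is doubled by \eqref{eq:merge}, so the travel times are summable.

3. Prove uniqueness by showing that a deviation from this solution would have to come from infinity faster than \eqref{eq:temp} allows.

4. For smooth potentials, run the local energy estimate of \cite{FD77} with the transport speed $\sqrt E\,S(E)$.

\vspace{0.1in}
\paragraph{\bf Organization of the paper}
Section \ref{sec:acc} contains the construction of the accelerator. Theorems \ref{thm:blowup}, \ref{thm:generic} and \ref{thm:global} are proved in Sections \ref{sec:blowup}, \ref{sec:generic} and \ref{sec:global}. In Section \ref{sec:other} we describe the case that remains open. A counting lemma is proved in the Appendix.

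\vspace{0.1in}
\paragraph{\bf Notations}
We write $x=(x^{(1)},x^{(2)})$ for $x\in\R^2$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Positions of discs, and distances between them, always refer to the centers.

\section{Construction of the accelerator}\label{sec:acc}

We fix an integer $m\geq 2$, which will be the initial separation, and set
\begin{equation}\label{eq:const}
\eta=\frac{1}{160m^2}, \quad \tau=1280m^4, \quad W=9m^2, \quad c=\frac{\eta}{2m}.
\end{equation}
Thus $\eta\tau=8m^2$, $\eta^2\tau=\frac1{20}$ and $\tau\geq 8W$.

\begin{prop}\label{prop:acc}
For every $V>1$ and $0<\e\leq\frac1{20}$ there is a solution with finitely many discs on $[-\tau,\infty)$ with the following properties.

(a) All contacts are simple collisions, and they occur at distinct times in $(-\e,0]$. Each disc collides at most twice. For $t\leq-\e$ all speeds are at most $1$.

(b) For $t>0$ all discs are at rest except one, the \emph{bullet}, which is at $(Vt,0)$. The bullet collides exactly once.

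(c) For $-\tau\leq t\leq 0$ all discs lie in $\{x^{(1)}\leq 0,\ |x^{(2)}|\leq W\}$.

(d) For $-\tau\leq t\leq-\tau/2$ all mutual distances are at least $m$.

(e) For $-\tau\leq t\leq-\e$ all mutual distances are at least $\min\big(\frac32,\sqrt{1+c^2t^2}-3\e\big)$.
\end{prop}

The constants in \eqref{eq:const} do not depend on $V$ or $\e$. The rest of this section proves the proposition.

\subsection{The velocities}
For $p\geq1$ let $q_p\in\{1,\dots,m\}$ be congruent to $p$ modulo $m$. Define
\[
s_p=\pm\frac{\eta q_p}{m}, \qquad a_0=1, \qquad a_p=a_{p-1}+\frac{s_p^2}{a_{p-1}} .
\]
The numbers $a_p \geq 1$ do not depend on the signs. Put $Y_0=0$ and
\[
Y_p=Y_{p-1}+s_p(a_{p-1}^2+s_p^2)^{-1/2},
\]
and choose the sign of $s_p$ so that $s_pY_{p-1}\leq 0$. The increments have size at most $\eta$, so
\begin{equation}\label{eq:Y}
|Y_p|\leq\eta \quad \text{for all } p.
\end{equation}

Since $a_p^2\geq a_{p-1}^2+2\eta^2/m^2$, there is a first index $p_* \geq 1$ with $a_{p_*}\geq V$. We have $a_{p_*}\leq V+\eta^2$, and hence $\lambda=V/a_{p_*}\in[\frac12,1]$. Let $N=2p_*$. The discs $0,\dots,N$ have the initial velocities
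\[
w_0=\lambda(1,0), \qquad w_{2p-1}=\lambda(0,s_p), \qquad w_{2p}=\lambda\Big(\frac{s_p^2}{a_{p-1}},-s_p\Big), \qquad 1\leq p\leq p_*.
\]
They satisfy $0<|w_k|\leq1$. The partial sums $V_k=w_0+\dots+w_k$ are
\[
V_{2p}=\lambda(a_p,0), \qquad V_{2p-1}=\lambda(a_{p-1},s_p).
\]
In particular $V_N=(V,0)$, and
\begin{equation}\label{eq:orth}
w_k\cdot V_{k-1}=0 \quad (k\geq1), \qquad w_k\cdot V_k=|w_k|^2>0 \quad (k\geq 0).
\end{equation}
It follows that $|V_k|$ is increasing in $k$, so $|V_k|\leq V$. The unit vectors $n_k=V_k/|V_k|$ satisfy $n_k^{(1)}\geq(1+\eta^2)^{-1/2}\geq\frac9{10}$.

We will also use
\begin{equation}\label{eq:distinct}
|w_l^{(2)}-w_k^{(2)}|\geq c \qquad \text{for } 0<l-k\leq 2m-2.
\end{equation}
For $k=0$ this follows from $w_0^{(2)}=0$. For $k\geq1$, the indices $p=\lceil k/2\rceil$ and $p'=\lceil l/2\rceil$ differ by at most $m-1$. If $p=p'$, the two components are opposite. If $p\neq p'$, then $q_p\neq q_{p'}$, and their absolute values differ by at least $\lambda\eta/m \geq c$.

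\subsection{The trajectories}
Let $\delta=\e/(NV)$. Define times $t_k=-(N-k)\delta\in(-\e,0]$ for $0\leq k\leq N$, set $t_{N+1}=\infty$, and define points $P_k$ by
\begin{equation}\label{eq:P}
P_N=0, \qquad P_{k+1}=P_k+\delta V_k+n_k \quad (0\leq k<N).
\end{equation}
Disc $k$ follows the path
\begin{equation}\label{eq:path}
x_k(t)=
\begin{cases}
P_k+(t-t_k)w_k, & t\leq t_k,\\
P_k+(t-t_k)V_k, & t_k\leq t\leq t_{k+1},\\
P_k+\delta V_k, & t\geq t_{k+1}.
\end{cases}
\end{equation}
No velocity changes at $t_0$, because $w_0=V_0$. For $k\geq1$ we have $x_k(t_k)-x_{k-1}(t_k)=n_{k-1}$. At this time the velocities of discs $k-1,k$ change from $(V_{k-1},w_k)$ to $(0,V_k)$. By \eqref{eq:orth} this is the collision \eqref{eq:merge}, with relative normal velocity $|V_{k-1}|>0$.

\subsection{Absence of other contacts}
For two consecutive discs, consider
\[
h(t)=(x_k(t)-x_{k-1}(t))\cdot n_{k-1}, \qquad h(t_k)=1.
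\]
By \eqref{eq:orth},
\[
\dot h=
\begin{cases}
-w_{k-1}\cdot n_{k-1}<0, & t<t_{k-1},\\
-|V_{k-1}|<0, & t_{k-1}<t<t_k,\\
|V_{k-1}|>0, & t_k<t<t_{k+1},\\
0, & t>t_{k+1}.
\end{cases}
\]
Therefore $|x_k-x_{k-1}|\geq h>1$ for $t\neq t_k$.

For the other pairs we use the first coordinate, which is nondecreasing along every path. For $l\geq1$ we have $0\leq w_l^{(1)}\leq\eta^2$, so $x_l^{(1)}(t)\geq P_l^{(1)}-\frac1{20}$ for $t\geq-\tau$. For $k<N$, \eqref{eq:P} and \eqref{eq:path} give $x_k^{(1)}(t)\leq P_{k+1}^{(1)}-n_k^{(1)}$. Hence
\begin{equation}\label{eq:horiz}
x_l^{(1)}(t)-x_k^{(1)}(t)\geq \tfrac9{10}(l-k)-\tfrac1{20} \qquad \text{for } l>k, \ t\geq-\tau .
\end{equation}
The right side exceeds $\frac32$ if $l-k\geq2$. Thus \eqref{eq:path} is a solution, and (a) and (b) hold with disc $N$ as the bullet.

\subsection{Estimates of the width and of the separation}
The component $n_k^{(2)}$ vanishes for even $k$ and equals $Y_p-Y_{p-1}$ for $k=2p-1$. Moreover, $\sum_{k<N}\delta|V_k|\leq\e$. From \eqref{eq:Y} and \eqref{eq:P} we get
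\[
|P_k^{(2)}|\leq2\eta+\e .
\]
Since $|w_k^{(2)}|\leq\eta$, this gives $|x_k^{(2)}(t)|\leq\eta\tau+1\leq W$ on $[-\tau,0]$. On the same interval $x_k^{(1)}(t)\leq P_N^{(1)}=0$. This proves (c).

For $t\leq-\e$ every disc is in the first case of \eqref{eq:path}, and
\[
|x_k^{(2)}(t)-tw_k^{(2)}|\leq2\eta+\e+\e\eta\leq\tfrac12 .
\]
Let $-\tau \leq t\leq-\tau/2$. If $0<l-k\leq2m-2$, then \eqref{eq:distinct} yields
\[
|x_l^{(2)}-x_k^{(2)}|\geq c\tau/2-1=2m-1\geq m.
\]
If $l-k\geq2m-1$, the right side of \eqref{eq:horiz} is at least $m$. This proves (d).

By \eqref{eq:horiz}, it suffices to prove (e) for consecutive discs. Put $u=w_k-w_{k-1}$. For $t\leq-\e$,
\[
|x_k(t)-x_{k-1}(t)-(n_{k-1}+tu)|=|\delta V_{k-1}-t_kw_k+t_{k-1}w_{k-1}|\leq3\e .
\]
We have $n_{k-1}\cdot u<0$ by \eqref{eq:orth} and $|u|\geq c$ by \eqref{eq:distinct}. As $t<0$, it follows that $|n_{k-1}+tu|^2\geq1+c^2t^2$. This proves (e) and completes the proof of Proposition \ref{prop:acc}.

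\section{Finite time blowup}\label{sec:blowup}

This section proves Theorem \ref{thm:blowup}. We fix an integer $m\geq\max(D,2)$, use the constants \eqref{eq:const}, and set $T=\tau$ and $\ell=2W$.

\subsection{The path of the tagged disc}
Define
\[
e_j=\Big(\frac{\sqrt3}{2},\frac{(-1)^j}{2}\Big) \quad (j\geq0), \qquad A_1=(0,W), \qquad A_{j+1}=A_j+\ell e_j \quad (j \geq 1).
\]
Then $e_j\cdot e_{j-1}=\frac12$. The corner $A_j$ has height $W$ for odd $j$ and height $0$ for even $j$. Let $T_0=0$ and $T_j=T-2^{1-j}\ell$ for $j\geq1$. Let $X$ be the continuous path with $X(T_1)=A_1$ and
\[
\dot X(t)=2^je_j \qquad \text{for } T_j<t<T_{j+1}, \quad j\geq0.
\]
Then $X(T_j)=A_j$ for all $j\geq1$, the initial speed is $1$, and statement (b) of the theorem holds for $X$. The jump of the velocity at $T_j$ is
\[
2^je_j-2^{j-1}e_{j-1}=\beta_j\nu_j, \qquad \beta_j=2^{j-1}\sqrt3, \qquad \nu_j=\Big(\frac12,(-1)^j\frac{\sqrt3}{2}\Big).
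\]
We have $\nu_j\cdot e_{j-1}=0$ and $\nu_j\cdot e_j>0$. We use the orthonormal coordinates
\[
\xi_j(x)=(x-A_j)\cdot\nu_j, \qquad \zeta_j(x)=(x-A_j)\cdot e_{j-1}.
\]

\subsection{Placing the accelerators}
For each $j\geq1$, take the solution from Proposition \ref{prop:acc} with $V=\beta_j$ and $\e=\e_j=2^{-j}/20$. Apply the rigid motion that sends the origin to $A_j-\ell\nu_j$ and the direction $(1,0)$ to $\nu_j$. Shift the time so that $0$ becomes
\[
f_j=T_j-(\ell-1)/\beta_j .
\]
Since $T-2\ell\leq f_j<T$ and $2\ell\leq\tau/2$, we have
\begin{equation}\label{eq:fj}
\tau/2\leq f_j<\tau, \qquad f_j\to T .
\end{equation}
In particular, each accelerator is defined for all $t\geq0$.

At time $T_j$ the $j$-th bullet is at $A_j-\nu_j$ with velocity $\beta_j\nu_j$. The tagged disc is at $A_j$ with velocity $2^{j-1}e_{j-1}\perp\nu_j$. By \eqref{eq:merge}, the bullet stops and the tagged disc leaves with velocity $2^je_j$, as required. We keep the bullet at rest from time $T_j$ on.

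We check that there are no further contacts. By Proposition \ref{prop:acc}(b),(c), the discs of accelerator $j$ stay in the half-strip
\[
G_j=\{\xi_j\leq-\ell,\ |\zeta_j|\leq W\},
\]
except that after time $f_j$ the bullet lies on the segment $I_j=\{-\ell\leq\xi_j\leq-1,\ \zeta_j=0\}$.

\emph{Two different accelerators.} For even $j$ the set $G_j\cup I_j$ lies in $\{x^{(2)}<0\}$, since $-\frac{\sqrt3}2\ell+\frac12W<0$. For odd $j$ it lies in $\{x^{(2)}>W\}$. If $j$ and $j'$ have the same parity, the strips $\{|\zeta_j|\leq W\}$ and $\{|\zeta_{j'}|\leq W\}$ are parallel, and
\[
\zeta_j(A_{j+2})=\ell(e_j+e_{j+1})\cdot e_{j-1}=3W.
\]
Therefore the sets $G_j\cup I_j$ have mutual distances at least $W$.

\emph{The tagged disc and accelerator $j$.} The function $\zeta_j(X(t))$ is increasing. If $j\geq2$ and $t\leq T_{j-1}$, then $\zeta_j(X(t))\leq-\ell$, so $X(t)$ is at distance at least $W$ from $G_j\cup I_j$. Next, $\xi_j(X(t))=0$ on $[T_{j-1},T_j]$, and $\xi_j(X(t))>0$ for $t>T_j$. Thus for $t\geq T_{j-1}$ the tagged disc is at distance at least $\ell$ from $G_j$. The bullet has $\xi_j<-1$ before $T_j$ and $\xi_j=-1$ afterwards, so it touches the tagged disc only at time $T_j$.

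We have constructed a solution on $[0,T)$. By \eqref{eq:fj} and Proposition \ref{prop:acc}(a),(d), its initial speeds are at most $1$ and its initial distances are at least $\min(m,W)=m$. The collisions involving accelerator $j$ are simple and lie in $(f_j-\e_j,T_j]$. Only finitely many of these intervals meet $[0,T']$ when $T'<T$. Hence on $[0,T']$ there are finitely many collisions and the speeds are bounded, so the solution is tempered. Statement (c) of the theorem follows from Proposition \ref{prop:acc}(a),(b).

Finally, we fill the empty regions. Let $\Gamma$ be the union of all the paths. Every point of $\Gamma$ is within distance $\tau+2\ell+1\leq2\tau$ of some initial center. Choose a maximal set of points with mutual distances at least $m$ and with distance at least $m$ from $\Gamma$, and put a disc at rest at each of them. These discs never collide. By maximality, every ball of radius $L=3\tau$ now contains an initial center.

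\subsection{Uniqueness}

\begin{lem}\label{lem:unique}
Let $(x_i)$ be a solution on $[0,T']$ with speeds at most $M$, in which no disc touches two others at the same time. Suppose that for some $\gamma>0$, all but finitely many discs stay at distance at least $1+\gamma$ from every other disc. Then every tempered solution $(y_i)$ on $[0,T']$ with the same data coincides with $(x_i)$.
\end{lem}

\begin{proof}
Call a disc \emph{isolated} if it keeps the distance $1+\gamma$ from all others in the solution $(x_i)$. Let
\[
\sigma(i)=\sup\{t\leq T' : y_i=x_i \text{ on } [0,t]\}.
\]
The paths are piecewise affine and have the same data, so $\sigma(i)>0$. Suppose that $\sigma(i)<T'$ for some $i$.

\emph{Step 1. There is $j$ with $\sigma(j)<\sigma(i)$.} Otherwise the two solutions agree up to time $\sigma(i)$. At that time disc $i$ either touches no disc or belongs to a pair that touches no third disc. Its outgoing velocity is then the same in both solutions. Hence $y_i=x_i$ slightly beyond $\sigma(i)$, a contradiction.

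\emph{Step 2. If $i$ is isolated, then $j$ can be chosen so that}
\begin{equation}\label{eq:link}
|y_j(\sigma(i))-x_i(\sigma(i))|=1, \qquad |y_j(\sigma(i))-x_j(\sigma(i))|\geq\gamma .
\end{equation}
Indeed, $x_i$ is affine, so the velocity of $y_i$ jumps at $\sigma(i)$. Thus $y_i$ touches some $y_j$ at that time. This gives the first relation, and the second follows from $|x_j-x_i|\geq1+\gamma$. It implies $\sigma(j)<\sigma(i)$.

\emph{Step 3.} Iterating, we obtain discs $i_0,i_1,\dots$ for which $\sigma_n=\sigma(i_n)$ is strictly decreasing, and we use the choice of Step 2 whenever $i_n$ is isolated. These discs are distinct, so they are isolated for large $n$. Put
\[
z_n=x_{i_n}(\sigma_n)=y_{i_n}(\sigma_n), \qquad \Delta_n=\sigma_n-\sigma_{n+1}, \qquad d_n=|y_{i_{n+1}}(\sigma_n)-z_{n+1}| .
\]
Note that $\sum\Delta_n\leq T'$. For large $n$, the second relation in \eqref{eq:link} gives $d_n\geq\gamma-M\Delta_n\geq\gamma/2$. The first one then gives
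\[
|z_{n+1}-z_n|\leq1+d_n\leq(1+2/\gamma)\,d_n .
\]
We apply Gronwall's inequality to \eqref{eq:temp} for $y_{i_{n+1}}$, backward from time $\sigma_n$, when its norm is at most $|z_n|+1$. This yields
\[
d_n\leq(2+|z_n|)(e^{C\Delta_n}-1).
\]
Hence $2+|z_{n+1}|\leq(2+|z_n|)(1+C'\Delta_n)$ for large $n$, with $C'$ independent of $n$. The sequence $z_n$ is therefore bounded. Since $|x_{i_n}(0)-z_n|\leq MT'$, infinitely many discs start in a bounded set, which is impossible.
\end{proof}

We apply the lemma to our solution on $[0,T']$, where $T'<T$. For large $j$ we have $f_j-T'\geq(T-T')/2>\e_j$. The discs of accelerator $j$ then stay in $G_j$ during $[0,T']$, at distance at least $m\geq2$ from all discs outside that accelerator. By Proposition \ref{prop:acc}(e), their mutual distances are at least
\[
\min\Big(\tfrac32,\ \sqrt{1+c^2(T-T')^2/4}-3\e_j\Big).
\]
This is at least $1+\gamma$ for some $\gamma\in(0,1)$ and all large $j$. The added discs at rest are also isolated, and only finitely many discs remain. Lemma \ref{lem:unique} gives uniqueness on $[0,T']$, and hence on $[0,T)$.

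A tempered solution on $[0,T]$ would contain the path $X$, which has no continuous extension to $T$. The proof of Theorem \ref{thm:blowup} is complete.

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

Call a solution with finitely many discs on $[0,\theta]$ \emph{regular} if all its contacts are simple collisions at distinct times in $(0,\theta)$. By the implicit function theorem, applied at each collision in turn, all nearby data also have regular solutions on $[0,\theta]$, and the state at time $\theta$ depends continuously on the data.

For $n\geq1$, let $\cO_n$ be the set of configurations in $\cX$ for which there exist $100\leq R<R'$ and $0<\theta<1/n$ with the following two properties.

(i) Every disc in the closed annulus $\{R/10\leq|x|\leq10R'\}$ lies in $\{R<|x|<R'\}$.

(ii) These discs, taken by themselves, have a regular solution on $[0,\theta]$, and at time $\theta$ one of them satisfies $|v|>n(1+|x|)$.

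The set $\cO_n$ is open by the preceding paragraph.

To see that it is dense, take any configuration in $\cX$ and a large $R$. Delete all discs with $|x|\geq R/10$. Take the accelerator of Proposition \ref{prop:acc} with $m=2$, $3\e<1/n$ and $V>n(2R+1)$, and translate it by $(-2R,0)$. Add its state at time $-2\e$ to the configuration. All added discs have $|x|\geq2R$, so (i) holds for a large $R'$. Property (ii) holds for the bullet with $\theta=2\e+\min(\e,1/V)$. The new configuration converges to the given one as $R\to\infty$.

We claim that $\bigcap_n\cO_n\subset\mathcal N$. Suppose that a configuration in the intersection has a tempered solution $(y_i)$ on $[0,T]$, with constant $C$ in \eqref{eq:temp}. Take $n>\max(C,1/T)$ and the corresponding $R,R',\theta$. On $[0,\theta]$ each quantity $1+|y_i|$ changes at most by a factor $e$. Since $R\geq100$,
\[
e\Big(1+\frac R{10}\Big)+1<\frac{1+R}{e}, \qquad e(1+R')+1<\frac{1+10R'}{e}.
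\]
Thus the discs in (i) touch no other disc on $[0,\theta]$, and they form a solution by themselves. By Lemma \ref{lem:unique}, it is the regular solution in (ii). This violates \eqref{eq:temp} for times just before $\theta$, and the claim follows. Baire's theorem gives (a).

For (b), choose for each $n$ an accelerator as above, with radii $R_n<R_n'$ such that $R_{n+1}>10R_n'$. Around the position and velocity of each disc of the $n$-th accelerator, choose a small ball in $\R^4$. We take these balls so small that every choice of one point from each of them lies in $\{R_n<|x|<R_n'\}$ and satisfies (ii). Let the discs be independent, and let each be uniformly distributed on the part of its ball where $|v|\leq1$. Every realization belongs to $\bigcap_n\cO_n$. This proves (b).

\section{Global existence for potentials without a hard core}\label{sec:global}

We now prove Theorem \ref{thm:global}. The method of a local energy with a shrinking cutoff is due to Dobrushin and Fritz \cite{DF77,FD77}. What we add is the dependence on the stiffness. In this section $C$ denotes constants that depend only on $U$.

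\subsection{Local theory}
Consider $(x_i-x_i(0),v_i)_i$ as an element of $\ell^\infty$. The condition $\inf_{i\neq j}|x_i-x_j|>0$ defines an open set. Where this infimum is bounded below, each particle interacts with a bounded number of others. Hence the right side of \eqref{eq:newton} is locally Lipschitz on this open set, and there is a unique maximal solution on some interval $[0,T^*)$. Write $r_{ij}=|x_i-x_j|$ and
\[
h_i=1+\tfrac12|v_i|^2+\tfrac12\sum_{j\neq i}U(r_{ij}), \qquad E(t)=2\sup_i h_i(t).
\]
The function $E$ is continuous, and $|v_i|^2\leq E$, $U(r_{ij})\leq E$. By \eqref{eq:U}, a bound on $E$ bounds the speeds from above and the distances from below. It therefore suffices to show that $E$ stays bounded on bounded time intervals.

\subsection{The local energy estimate}
We need to count interacting pairs. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:count}
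Let $\psi:\R^2\to(0,\infty)$ satisfy $\psi(x)\leq e^{|x-y|}\psi(y)$ for all $x,y$. Then
\[
\sum_i\psi(x_i)\,\#\{j\neq i: r_{ij}\leq1\}\leq C\sum_i\psi(x_i)h_i .
\]
\end{lem}

Let $g(s)=(1+e^{-s})^{-1}$, so that $g'>0$ and $|g''|\leq g'$. With a constant $B$ to be chosen, define
\[
\rho(t)=1+B\int_0^t\sqrt{E}\,S(E)\,ds .
\]
Fix $t_1<T^*$ and $z\in\R^2$. For $0\leq t\leq t_1$ put
\[
R(t)=1+\rho(t_1)-\rho(t), \qquad \phi_i=g\big(R-\langle x_i-z\rangle\big), \qquad \psi_i=g'\big(R-\langle x_i-z\rangle\big).
\]
Let $F_{ij}=-F_{ji}$ be the force of particle $j$ on particle $i$. Then $\dot h_i=\frac12\sum_jF_{ij}\cdot(v_i+v_j)$. The weights decay exponentially, so we may differentiate term by term and obtain
\begin{equation}\label{eq:flux}
\frac{d}{dt}\sum_i\phi_ih_i\leq(\dot R+\sqrt E)\sum_i\psi_ih_i+\frac14\sum_{i\neq j}(\phi_i-\phi_j)F_{ij}\cdot(v_i+v_j).
\end{equation}
Only pairs with $r_{ij}\leq1$ contribute to the last sum. For them
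\[
|\phi_i-\phi_j|\leq e\,r_{ij}\psi_i, \qquad r_{ij}|F_{ij}|\leq S(E)\big(1+U(r_{ij})\big).
\]
By Lemma \ref{lem:count}, the last term in \eqref{eq:flux} is at most $C\sqrt E\,S(E)\sum_i\psi_ih_i$. Since $\dot R=-B\sqrt E\,S(E)$ and $S \geq 1$, we can choose $B$, depending only on $U$, so that $\sum_i\phi_ih_i$ is nonincreasing.

Now take $z=x_k(t_1)$. Then $\phi_k(t_1)=g(0)=\frac12$ and $R(0)=\rho(t_1)\geq1$. The initial density and the initial energies $h_i(0)$ are bounded, so $\sum_i\phi_i(0)h_i(0)$ is at most a constant times $\rho(t_1)^2$. As $k$ and $t_1$ are arbitrary,
\[
E(t)\leq Z(t):=K\rho(t)^2 \qquad \text{on } [0,T^*),
\]
where $K\geq 1$ depends only on $U$ and the data. Since $S$ is nondecreasing,
\[
\dot Z=2K\rho B\sqrt E\,S(E)\leq2B\sqrt K\,Z\,S(Z).
\]
By \eqref{eq:osgood}, $Z$ is bounded on bounded time intervals. Hence $T^*=\infty$.

\subsection{Verification of the Osgood condition}
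Suppose that $\Sigma(r)=-rU'(r)/(1+U(r))$ is positive and nonincreasing on $(0,r_1]$. Then $U$ is decreasing there. For $r\leq r_1$ we have $S(U(r))\leq C+\Sigma(r)\leq C\Sigma(r)$. The substitution $E=U(r)$ gives
\[
\int_{U(r_1)}^\infty\frac{dE}{(1+E)S(E)}=\int_0^{r_1}\frac{\Sigma(r)}{S(U(r))}\,\frac{dr}{r}\geq\frac1C\int_0^{r_1}\frac{dr}r=\infty .
\]
This proves \eqref{eq:osgood} and completes the proof of Theorem \ref{thm:global}.

\section{Other potentials with a hard core}\label{sec:other}

Let $U$ be decreasing and tend to infinity as $r\downarrow r_0>0$, as in \cite{DF77}. The substitution above bounds the Osgood integral by $\int_{r_0}^{r_1}dr/r<\infty$, so the estimate of Section \ref{sec:global} no longer closes. Our construction does not apply directly either. The accelerator uses arbitrarily small gaps, and for such a potential these cost unbounded energy. We do not know whether blowup from bounded data occurs for these potentials.

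\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Choose $a\in(0,\frac12)$ with $U\geq2$ on $(0,2a]$. Divide the plane into half-open squares $Q$ of side $a$. Let $N_Q$ be the number of particles in $Q$, and let $\psi_Q$ be the value of $\psi$ at the center of $Q$. If $x_i\in Q$, then $h_i\geq1+(N_Q-1)=N_Q$. Therefore
\[
\sum_Q\psi_QN_Q^2\leq C\sum_i\psi(x_i)h_i .
\]
Write $Q\sim Q'$ if the two squares have distance at most $1$. Each $Q$ has at most $C$ such neighbors, and $\psi_Q\leq C\psi_{Q'}$ for each of them. The left side of the desired inequality is thus at most
\[
C\sum_{Q\sim Q'}\psi_QN_QN_{Q'}\leq C\sum_{Q\sim Q'}\big(\psi_QN_Q^2+\psi_{Q'}N_{Q'}^2\big)\leq C\sum_Q\psi_QN_Q^2 . \qedhere
\]
\end{proof}

\end{document}
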